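\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}

\title{FPTAS for Counting Monotone CNF with Short and Long Clauses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Lu gave a deterministic fully polynomial-time approximation scheme (FPTAS) for counting the satisfying assignments of a monotone CNF formula in which every variable occurs at most $5$ times. We show that only short clauses need to be counted towards this bound. There is an absolute constant $c>0$ such that, for every fixed $k$, an FPTAS exists when each variable occurs in at most $5$ clauses of width less than $k$ and in at most $c\,2^{k/2}$ clauses of width at least $k$. Unless NP${}={}$RP, the number $5$ cannot be raised, and the second bound is optimal up to the value of $c$. We prove the same statement for weighted counting, throughout the uniqueness regime of the short clauses.

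Previous algorithms that allow exponentially many occurrences need all clauses to be long. Even in that case, the published deterministic algorithms lose a factor of order $k$ or more in the degree. Our algorithm is based on correlation decay, although strong spatial mixing fails for these formulas. A long clause is taken out of the formula before any of its variables is pinned, and the clauses taken out are controlled by a product potential.
\end{abstract}

\section{Introduction}
We consider the problem of approximating the number $Z$ of satisfying assignments of a monotone CNF formula, that is, a CNF formula without negations. An FPTAS for this problem is a deterministic algorithm which, given $\eps>0$, returns a number between $(1-\eps)Z$ and $(1+\eps)Z$ in time polynomial in $1/\eps$ and the size of the formula. An FPRAS may use random bits and may fail with small probability. The problem is the same as counting set covers, or independent sets in a hypergraph. The \emph{width} of a clause is its number of variables.

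Two kinds of tractable formulas are known. In the first kind, clauses may be short but each variable occurs only a few times. Liu and Lu~\cite{LL} gave an FPTAS for formulas with at most $5$ occurrences per variable, extending Weitz's algorithm for graphs~\cite{Weitz}. In the second kind, variables may occur very often but every clause is long. Hermon, Sly and Zhang~\cite{HSZ} gave an FPRAS for clauses of width $k$ and up to a small constant times $2^{k/2}$ occurrences per variable.

We study formulas that contain both kinds of clauses. A \emph{$(d,k,\Delta)$-formula} is a monotone CNF formula in which each variable occurs in at most $d$ clauses of width less than $k$, and in at most $\Delta$ clauses of width at least $k$. Results of Sly~\cite{Sly} and of Bez\'akov\'a, Galanis, Goldberg, Guo and \v{S}tefankovi\v{c}~\cite{BGGGS} limit $d$ and $\Delta$, respectively.

\begin{proposition}[\cite{Sly,BGGGS}]\label{prop:hard}
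Let $k\ge3$. If $d\ge 6$ or $\Delta\ge 5\cdot 2^{k/2}$, there is no FPRAS for counting the satisfying assignments of $(d,k,\Delta)$-formulas unless NP${}={}$RP.
\end{proposition}

Our main result reaches both limits at once, the first exactly and the second up to a constant factor.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every fixed $k\geq 2$ and $\Delta\le c\,2^{k/2}$, there is an FPTAS for counting the satisfying assignments of $(5,k,\Delta)$-formulas.
\end{theorem}

There is no upper bound on the widths and no restriction on how clauses overlap. Taking $\Delta=5$ and $k$ large recovers the theorem of Liu and Lu. Formulas without short clauses give a deterministic version of the counting result of~\cite{HSZ}, with a smaller constant. The best published deterministic bound that we know for that case is $\Delta=O(2^{k/2}/k)$, from~\cite{LWYZZ}.

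The methods behind the two earlier results do not combine directly. The analysis of Liu and Lu has only about $2\%$ of slack, and it needs a class of formulas that is closed under pinning variables. Our class is not closed: pinning variables to $0$ turns long clauses into short ones, and can produce the hard instances of Proposition~\ref{prop:hard}. Methods based on the Lov\'asz local lemma need every clause to be unlikely to fail under a product distribution, whereas a clause of width two fails with probability $1/4$.

Our computation tree never shortens a long clause inside the formula. Before a variable is pinned, its long clauses are moved to a separate \emph{list}, and we ask for the probability that the list is satisfied. If the list is concentrated on some variable, we branch on the value of that variable. Otherwise we expand according to the first violated clause. The error is bounded by a potential which is a product over the list. Branching lowers this potential on average. Expansion raises it only a little, because we expand only lists that are spread out. This is how we avoid losing factors of $k$.

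The proof applies equally to weighted counting. For $\lambda>0$, let $Z_\lambda$ be the sum of $\lambda^{\text{(number of zeros)}}$ over all satisfying assignments. Let $\lambda_c(d)=(d-1)^{d-1}/(d-2)^d$ be the uniqueness threshold of the hard-core model.

\begin{theorem}\label{thm:weighted}
For every $d\ge3$ and rational $0<\lambda<\lambda_c(d)$ there is $c=c(d,\lambda)>0$ with the following property. For every fixed $k\geq2$ and $\Delta\le c\,(1+1/\lambda)^{k/2}$, there is an FPTAS for $Z_\lambda$ on $(d,k,\Delta)$-formulas.
\end{theorem}

Since $\lambda_c(5)=256/243>1$, this implies Theorem~\ref{thm:main}. In Section~\ref{sec:hard} we check that the threshold $\lambda_c(d)$ and the order of $\Delta$ are both optimal. Our constant $c$ is small, and we do not determine its best value.

\subsection*{Related Work}
The case $\Delta=0$ of Theorem~\ref{thm:weighted} is due to Lu, Yang and Zhang~\cite{LYZ}; see also~\cite{BB}. For the short clauses we use the recursion of~\cite{LL} and the change of variable used in~\cite{LLY,LL}. Bez\'akov\'a et al.~\cite{BGGGS} introduced the idea of amortizing against shortened clauses when strong spatial mixing fails. They obtained an FPTAS for $6$ occurrences when all widths are at least $3$, and for $\Delta\ge200$ occurrences when all widths are at least $\Delta$. Their result for $6$ occurrences is incomparable with ours.

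For formulas with only long clauses, Markov chains were analysed in~\cite{BDK,HSZ}. Deterministic algorithms for exponentially large degree began with Moitra~\cite{Moitra}, and reached degree $2^{k/2}/\mathrm{poly}(k)$ for monotone formulas in~\cite{FGWWY}. Liu, Wang, Yin, Zhang and Zhou~\cite{LWYZZ} recently treated general constraints with violation probability $p$ and dependency degree $D$ whenever $4\mathrm{e}p(D+1)^2\le1$. Asymmetric versions appear in~\cite{JMP,Ach}. These conditions require small violation probabilities, so they do not cover $(5,k,\Delta)$-formulas. Our treatment of the list is related to the $2$-tree expansion of~\cite{LWYZZ}, which also applies inclusion--exclusion to only some of the constraints and then recurses on subformulas.

\section{Preliminary}
A clause is a set of variables, and a formula is a multiset of clauses over a given set of variables. For a multiset $\Gamma$ of clauses, a variable $x$ and a set $T$ of variables, we write:
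\begin{itemize}
\item $\Gamma_x$ for the clauses of $\Gamma$ that contain $x$, and $\Gamma_T$ for those that meet $T$;
\item $\Gamma-T$ for the multiset $\{c\setminus T: c\in\Gamma\}$, and $\Gamma-x$ for $\Gamma-\{x\}$;
\item $\Gamma+\Gamma'$ for the union of multisets.
\end{itemize}

Fix $d$ and $\lambda$ as in Theorem~\ref{thm:weighted}, write $Z$ for $Z_\lambda$, and put
\[
\rho=\frac{\lambda}{1+\lambda},\qquad a=1-\rho,\qquad h=\lfloor k/2\rfloor,\qquad D=\rho^{-h},\qquad z=\mathrm{e}^{a/(4D)}.
\]
A formula $C$ with no empty clause defines a distribution $\P_C$ on its satisfying assignments, proportional to their weights. Given all other variables, a variable is $0$ with probability either $0$ or $\rho$. Hence
\begin{equation}\label{eq:dom}
\P_C(T=\mathbf 0)\le\rho^{|T|}\qquad\text{for every set $T$ of variables.}
\end{equation}

Let $\theta>0$ be a sufficiently small rational number, depending only on $d$ and $\lambda$. We prove Theorem~\ref{thm:weighted} with $c=\theta\sqrt\rho$, so that $\Delta\le\theta D$. We may assume $\theta D\ge1$, since otherwise there are no long clauses and we can increase $k$. Thus making $\theta$ small also makes $1/h$ and $h^2/\sqrt D$ small, uniformly in $k$. Constants in $O(\cdot)$ depend only on $d$ and $\lambda$. For small $\theta$ we have
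\begin{equation}\label{eq:z}
1-\theta/D\ge 1/z,\qquad z\rho\le 1-a/2,\qquad z^2\le 3/2 .
\end{equation}

\begin{definition}
An \emph{instance} $I=(A,B)$ is a formula $A+B$ such that
\begin{itemize}
\item the clauses of $A$ have width between $1$ and $2h$, and each variable occurs in at most $d$ of them;
\item the clauses of $B$ have width at least $2h$, and each variable occurs in at most $\theta D$ of them.
\end{itemize}
A \emph{list} for $I$ is a multiset $\Gamma$ of clauses of arbitrary width, possibly $0$, such that each variable occurs in at most $\theta D$ clauses of $B+\Gamma$. A variable $x$ is \emph{forced} if $\{x\}\in A$.
\end{definition}

The input is an instance, unless it has an empty clause, in which case $Z=0$. For a variable $x$ define
\[
I^x=(A,\ B\setminus B_x),\qquad I_{x=0}=(A-x,\ B\setminus B_x),\qquad I_{x=1}=(A\setminus A_x,\ B\setminus B_x).
\]
In the last two, $x$ is removed from the set of variables. All three are instances, except for $I_{x=0}$ when $x$ is forced. Note that $I_{x=0}$ omits the long clauses containing $x$. They will be added to the list.

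\section{The Algorithm}
The algorithm estimates the following four quantities:
\begin{align*}
Q(I,\Gamma)&=\P_I(\Gamma\text{ is satisfied}), & G(I,\Gamma,T)&=\P_I(T=\mathbf 0\text{ and $\Gamma$ is satisfied}),\\
p(I,x)&=\P_{I^x}(x=0), & s(I,x)&=Q(I^x,B_x)=Z(I)/Z(I^x).
\end{align*}
By \eqref{eq:dom} and a union bound, $p(I,x)\le\rho$ and $s(I,x)\ge 1-\theta D\rho^{2h}=1-\theta/D$.

\subsection{Recursion}
Given $I=(A,B)$, a list $\Gamma$ and a set $T$ of variables, let
\[
\Gamma[T]=(\Gamma+B_T)-T .
\]
This is the list that remains after $T$ is pinned to $0$. We abbreviate $\Gamma[\{x\}]$ to $\Gamma[x]$.

\begin{lemma}\label{lem:rec}
Let $I$ be an instance and $\Gamma$ a list for $I$.
\begin{enumerate}
\item For a variable $x$, with $p=p(I,x)$,
\begin{equation}\label{eq:branch}
Q(I,\Gamma)=\frac{p\,Q(I_{x=0},\Gamma[x])+(1-p)\,Q(I_{x=1},\Gamma\setminus\Gamma_x)}{s(I,x)}.
\end{equation}
If $x$ is forced, then $p=0$ and the first term is omitted.
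\item Let $T=\{x_1,\dots,x_t\}$, $I_0=I$ and $I_i=(I_{i-1})_{x_i=0}$. If some $x_i$ is forced in $I_{i-1}$, we call $T$ \emph{blocked}, and $G(I,\Gamma,T)=0$. Otherwise
\begin{equation}\label{eq:chain}
G(I,\Gamma,T)=M\prod_{i=1}^t p(I_{i-1},x_i),\qquad\text{where}\quad M=\frac{Q(I_t,\Gamma[T])}{\prod_{i=1}^t s(I_{i-1},x_i)} .
\end{equation}
\item If $\Gamma=\{c_1,\dots,c_\ell\}$ and $\Gamma_{<j}=\{c_1,\dots,c_{j-1}\}$, then
\begin{equation}\label{eq:expand}
Q(I,\Gamma)=1-\sum_{j=1}^{\ell}G(I,\Gamma_{<j},c_j).
\end{equation}
\item Suppose $x$ is not forced. Let $A_x=\{c_1,\dots,c_m\}$ and $T_j=c_j\setminus\{x\}$. Let $J_j$ be obtained from $I_{x=1}$ by adding $T_1,\dots,T_{j-1}$ to its first part. Then
\begin{equation}\label{eq:short}
p(I,x)=\frac{R}{1+R},\qquad\text{where}\quad R=\lambda\prod_{j=1}^m\bigl(1-G(J_j,\emptyset,T_j)\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
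The distribution $\P_I$ is $\P_{I^x}$ conditioned on $B_x$ being satisfied. So for any event $E$ on the variables other than $x$,
\[
\P_I(x=0,\ \Gamma\text{ satisfied},\ E)=\frac{p(I,x)}{s(I,x)}\,\P_{I_{x=0}}(\Gamma[x]\text{ satisfied},\ E).
\]
This and its analogue for $x=1$ give \eqref{eq:branch}. Applying it to $x_1,\dots,x_t$ in turn gives the second statement. Equation~\eqref{eq:expand} splits the failure of $\Gamma$ according to the first violated clause. Finally, the assignments of $I^x$ with $x=1$ and $x=0$ have total weights $Z(J_1)$ and $\lambda Z(J_{m+1})$, and $Z(J_{j+1})/Z(J_j)=1-G(J_j,\emptyset,T_j)$. This gives \eqref{eq:short}.
\end{proof}

Every formula on the right-hand sides is an instance, and every list is a list for its instance. Indeed, clauses only move from $B$ to the list, and no clause is shortened while it is in $B$. Moreover, each variable of $T_j$ occurs in at most $d-1$ clauses of the first part of $J_j$, because $c_j$ has been removed.

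\subsection{Truncated Computation Tree}
We need a rule for choosing between \eqref{eq:branch} and \eqref{eq:expand}. Let $\beta=\rho(1+1/h)<1$, and give a clause of width $r\geq 0$ the weight
\[
w(r)=\min\{1,\beta^{\,r-h}\}.
\]
Since $2\le(1+1/h)^h\le3$, we have
\begin{equation}\label{eq:w}
w(r)\ge\rho^r\ \ (r\geq 0),\qquad w(r)\ge\tfrac12D\rho^r2^{r/h}\ \ (r\ge h),\qquad w(r)\le 3/D\ \ (r\ge2h).
\end{equation}
Suppose one variable of the clause is set to $0$ with probability $\rho$, and otherwise the clause is satisfied and disappears. The expected loss of weight is
\begin{equation}\label{eq:drift}
\delta(r)=w(r)-\rho\,w(r-1)=
\begin{cases} a, & 1\le r\le h,\\ w(r)/(h+1), & r>h.\end{cases}
\end{equation}
In particular, $w(r-1)\le w(r)/\rho$. We call a variable $x$ \emph{crowded} in $\Gamma$ if $\sum_{c\in\Gamma_x}\delta(|c|)\ge a$. A list is \emph{spread} if it has no empty clause and no crowded variable. Sublists of a spread list are spread. By \eqref{eq:drift}, a spread list satisfies
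\begin{equation}\label{eq:spread}
|c|>h\ \text{ for all } c\in\Gamma,\qquad \sum_{c\in\Gamma_x}w(|c|)\le h+1\ \text{ for all } x.
\end{equation}

For an integer \emph{budget} $L$ we now define estimates $\hat Q_L,\hat s_L,\hat G_L,\hat p_L$. All choices follow a fixed order of the variables and clauses.
\begin{itemize}
\item $\hat Q_L(I,\Gamma)$ is given by the first of these rules that applies, and is then moved to the nearest point of $[0,1]$.
\begin{enumerate}
\item[(Q1)] If $L\le0$, return $1$.
\item[(Q2)] If $\Gamma$ has an empty clause, return $0$.
\item[(Q3)] If some $x$ is crowded, evaluate \eqref{eq:branch} using estimates of budget $L-1$.
\item[(Q4)] Otherwise $\Gamma$ is spread. Evaluate \eqref{eq:expand} using $\hat G_L$.
\end{enumerate}
\item $\hat s_L(I,x)=\max\{1-\theta/D,\ \hat Q_L(I^x,B_x)\}$.
\item $\hat G_L(I,\Gamma,T)$, for $|T|=t\ge1$, is $0$ if $T$ is blocked. Otherwise evaluate \eqref{eq:chain} using estimates of budget $L-t$. We write $\hat M$ for the resulting estimate of $M$.
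\item $\hat p_L(I,x)$ is $0$ if $x$ is forced. Otherwise it is $\rho$ if $L\le0$, and is given by \eqref{eq:short} using $\hat G_L$ if $L>0$.
\end{itemize}
By induction and \eqref{eq:z}, the estimates lie in the same ranges as the true values:
\[
p,\hat p\in[0,\rho],\qquad s,\hat s\in[1/z,1],\qquad M,\hat M\in[0,z^t],\qquad G,\hat G\in[0,(z\rho)^t]\subseteq[0,1-a/2].
\]
Also, $p$ and $\hat p$ are both positive unless $x$ is forced. Define
\[
\varphi(p)=2\tanh^{-1}\sqrt p,\qquad \eps_L=\max\{1,\varphi(\rho)\}\cdot z^{-L}.
\]
The next lemma is proved in Section~\ref{sec:decay}.

\begin{lemma}[Correlation decay]\label{lem:decay}
For every instance $I$, variable $x$ and integer $L$,
\[
\abs{\hat p_L(I,x)-p(I,x)}\le\eps_L\qquad\text{and}\qquad\abs{\hat s_L(I,x)-s(I,x)}\le\eps_L .
\]
\end{lemma}

\subsection{Counting Algorithm}
Let the input $I$ have variables $x_1,\dots,x_n$. Put $I^{(1)}=I$ and $I^{(i+1)}=(I^{(i)})_{x_i=1}$. We have $Z(I)=s(I,x)Z(I^x)$ and $Z(I_{x=1})=(1-p(I,x))Z(I^x)$, and therefore
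\[
Z(I)=\prod_{i=1}^n\frac{s(I^{(i)},x_i)}{1-p(I^{(i)},x_i)} .
\]
Let $\hat Z_L$ be the same product with $\hat s_L$ and $\hat p_L$ in place of $s$ and $p$.

\begin{theorem}\label{thm:count}
For $0<\eps<1$ and a suitable $L=O(D\log(2n/\eps))$, we have $|\hat Z_L-Z(I)|\le\eps Z(I)$, and $\hat Z_L$ can be computed in time $(2n/\eps)^{O(D^2)}$.
\end{theorem}

This implies Theorem~\ref{thm:weighted}. Its derivation from Lemma~\ref{lem:decay} is given in the appendix.

\section{Correlation Decay}\label{sec:decay}
We measure a list by the potential
\[
\Psi(\Gamma)=\prod_{c\in\Gamma}\bigl(1+w(|c|)\bigr)^{4/D}.
\]
Let $K=12/a$. We prove the following two bounds together, for all instances, by induction on $L$:
\begin{align}
\abs{\varphi(\hat p_L(I,x))-\varphi(p(I,x))}&\le
\begin{cases}\eps_L,& |A_x|\le d-1,\\ 2\eps_L,& |A_x|=d,\end{cases}\label{eq:Hp}\\
\bigl|\hat Q_L(I,\Gamma)-Q(I,\Gamma)\bigr|&\le KD\bigl(\Psi(\Gamma)-1\bigr)\eps_L .\label{eq:HQ}
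\end{align}
We have $\varphi'(p)=1/((1-p)\sqrt p)\ge2$. By \eqref{eq:w}, we also have $\Psi(B_x)\le \mathrm{e}^{12\theta/D}\le1+13\theta/D$. So \eqref{eq:Hp} and \eqref{eq:HQ} for a given $L$ imply
\begin{equation}\label{eq:ps}
\abs{\hat p_L-p}\le\eps_L,\qquad \abs{\hat s_L-s}\le13K\theta\,\eps_L\le\eps_L ,
\end{equation}
which gives Lemma~\ref{lem:decay}. The induction rests on four claims.
\begin{itemize}
\item Claim~\ref{cl:branch} shows that branching on a crowded variable lowers $\Psi$ on average.
\item Claim~\ref{cl:growth} shows that, for a spread list, pinning $t$ variables to $0$ raises $\Psi$ by a factor of at most $2^{t/(2h)}$.
\item Claim~\ref{cl:chain} uses this to bound the error in \eqref{eq:chain}.
\item Claim~\ref{cl:contract} gives the contraction of the recursion for short clauses.
\end{itemize}

\begin{claim}[Branching]\label{cl:branch}
If $x$ is crowded in $\Gamma$ and $0\le y\le\rho$, then
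\[
y\,\Psi(\Gamma[x])+(1-y)\,\Psi(\Gamma\setminus\Gamma_x)\le \mathrm{e}^{-a/D}\,\Psi(\Gamma).
\]
\end{claim}

\begin{proof}
There are at most $\theta D$ clauses in $\Gamma_x+B_x$, so their exponents $4/D$ sum to at most $1$. We apply H\"older's inequality to them, as in the proof of Finner's inequality~\cite{Finner}. It bounds the left-hand side by
\[
\Psi(\Gamma\setminus\Gamma_x)\prod_{c\in\Gamma_x+B_x}\bigl(1+y\,w(|c|-1)\bigr)^{4/D}.
\]
Since $w\le1$, we have $1+y\,w(r-1)\le1+w(r)-\delta(r)\le(1+w(r))\,\mathrm{e}^{-\delta(r)/2}$. As $x$ is crowded, the display is at most
\[
\Psi(\Gamma)\,\mathrm{e}^{-2a/D}\,\Psi(B_x)\le \mathrm{e}^{(12\theta-2a)/D}\,\Psi(\Gamma).
\]
The claim follows for $\theta\le a/12$.
\end{proof}

\begin{claim}[Growth]\label{cl:growth}
If $\Gamma$ is spread and $|T|=t$, then $z^{3t}\,\Psi(\Gamma[T])\le2^{t/(2h)}\,\Psi(\Gamma)$. In particular, $z^{3t}\le2^{t/(2h)}$.
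\end{claim}

\begin{proof}
Clauses that miss $T$ do not change, so
\[
\ln\frac{\Psi(\Gamma[T])}{\Psi(\Gamma)}\le\frac4D\sum_{c\in\Gamma_T+B_T}w(|c\setminus T|).
\]
The sizes $|c\cap T|$ sum to at most $t\theta D$. Hence at most $2t\theta D/h$ clauses have $|c\cap T|\ge h/2$, and each of them contributes at most $1$ to the sum. Every other clause has
\[
w(|c\setminus T|)\le\rho^{-h/2}w(|c|)=\sqrt D\,w(|c|).
\]
By \eqref{eq:spread} and \eqref{eq:w}, the weights $w(|c|)$ over $\Gamma_T+B_T$ sum to at most $t(h+1+3\theta)\le t(h+2)$. Since $\ln z^{3t}\le t/D$, we get
\[
\ln\frac{z^{3t}\,\Psi(\Gamma[T])}{\Psi(\Gamma)}\le\frac th\left(8\theta+\frac{4h(h+2)}{\sqrt D}+\frac hD\right).
\]
The bracket is at most $(\ln2)/2$ for small $\theta$.
\end{proof}

\begin{claim}[Pinning a set]\label{cl:chain}
Assume \eqref{eq:Hp} and \eqref{eq:HQ} for all budgets below $L$. Let $\Gamma$ be spread and $|T|=t\ge1$.
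\begin{enumerate}
\item[(i)] If $t>h$, then $\bigl|\hat G_L(I,\Gamma,T)-G(I,\Gamma,T)\bigr|\le\frac52K\,w(t)\,\Psi(\Gamma)\,\eps_L$.
\item[(ii)] If $\Gamma=\emptyset$, $t\le2h$ and $T$ is not blocked, then $\rho^t\,|\hat M-M|\le(50K\theta/a)\,\eps_L$.
\end{enumerate}
\end{claim}

\begin{proof}
If $T$ is blocked then $\hat G_L=G=0$, so suppose it is not. Each factor $1/s$ or $1/\hat s$ is at most $z$, and $|1/\hat s-1/s|\le z^2|\hat s-s|$. We replace the factors of $M$ by their estimates one at a time. By \eqref{eq:HQ}, \eqref{eq:ps} and $\eps_{L-t}=z^t\eps_L$,
\begin{equation}\label{eq:M}
|\hat M-M|\le Kz^{3t}\Bigl(D\bigl(\Psi(\Gamma[T])-1\bigr)+13\theta t\Bigr)\eps_L .
\end{equation}

(i) The product of the $t$ estimates $\hat p$ is at most $\rho^t$, and its error is at most $t\rho^{t-1}\eps_{L-t}$. Together with $M\le z^t$ and \eqref{eq:M}, this gives
\[
|\hat G_L-G|\le K\rho^t z^{3t}\bigl(D\,\Psi(\Gamma[T])+2t/\rho\bigr)\eps_L .
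\]
We have $t\le3h\,2^{t/(2h)}$, and $6h/\rho\le D/4$ for small $\theta$. So Claim~\ref{cl:growth} gives $z^{3t}\cdot2t/\rho\le\frac14D\,2^{t/h}$, and then
\[
|\hat G_L-G|\le\tfrac54KD\rho^t\,2^{t/h}\,\Psi(\Gamma)\,\eps_L .
\]
Now apply the second inequality in \eqref{eq:w}.

(ii) For $1\le i\le t$ we have
\[
\frac ti\,\rho^{t-i}\le(1+t-i)\rho^{t-i}\le\sum_{j=0}^{t-i}\rho^j\le\frac1a .
\]
Let $W=\sum_{c\in B_T}w(|c\setminus T|)$. Using this inequality with $i=|c\cap T|$,
\[
\rho^tW\le\frac3D\sum_{c\in B_T}\rho^{\,t-|c\cap T|}\le\frac{3}{Dat}\sum_{c\in B_T}|c\cap T|\le\frac{3\theta}a .
\]
Write $\Psi=\Psi(\Gamma[T])$. Then $D(\Psi-1)\le D\Psi\ln\Psi\le4W\Psi$. By Claim~\ref{cl:growth} and $t\le2h$, we have $z^{3t}\le z^{3t}\Psi\le2$. Also $t\rho^t\le1/a$. Substituting into \eqref{eq:M} gives $\rho^t|\hat M-M|\le K(24\theta/a+26\theta/a)\eps_L$.
\end{proof}

The last claim is a form of the known contraction for the hard-core model on graphs and hypergraphs~\cite{LLY,LL,LYZ}. We include a short proof.

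\begin{claim}[Contraction]\label{cl:contract}
\begin{enumerate}
\item[(i)] If $p_1,\dots,p_t\in(0,1]$ and $u=\prod_i p_i$, then $\sum_i(1-p_i)/\sqrt{p_i}\le(1-u)/\sqrt u$.
\item[(ii)] There is $\alpha=\alpha(d,\lambda)<1$ such that, for $q_1,\dots,q_m\in[0,1]$ and $R=\lambda\prod_j(1-q_j)$,
\[
\sqrt{\frac R{1+R}}\ \sum_{j=1}^m\sqrt{q_j}\le
\begin{cases}\alpha,& m\le d-1,\\ 3\alpha/2,& m=d.\end{cases}
\]
\end{enumerate}
\end{claim}

\begin{proof}
(i) With $p_i=\mathrm{e}^{-2y_i}$, the inequality reads $\sum_i\sinh y_i\le\sinh\sum_i y_i$, which holds for $y_i\ge0$.

(ii) Let $b=d-1$. For $m\le b$ we may add zeros and assume $m=b$. Let $q$ be the mean of the $q_j$. By the Cauchy--Schwarz and AM--GM inequalities, the square of the left-hand side is at most
\[
F_\lambda(q)=\frac{b^2q\,\lambda(1-q)^b}{1+\lambda(1-q)^b}.
\]
The convex function $1+(1-q)^{-b}/\lambda_c(d)$ has value $b$ and slope $b^2$ at $q=1/b$. It therefore lies above the line $b^2q$, which means that $F_{\lambda_c(d)}\le1$. For $0<q<1$, $F_\lambda(q)$ is strictly increasing in $\lambda$, and $F_\lambda(0)=F_\lambda(1)=0$. So $\alpha^2=\max_{[0,1]}F_\lambda$ is less than $1$.

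For $m=d$, apply this bound to each of the $d$ subsets of size $d-1$ and add the results. Omitting a factor only increases $R$, so we obtain the bound $d\alpha/(d-1)\le3\alpha/2$.
\end{proof}

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:decay}.}
We prove \eqref{eq:Hp} and \eqref{eq:HQ}. We will use that, for $0\le y\le1$,
\begin{equation}\label{eq:log}
D\bigl((1+y)^{4/D}-1\bigr)\ge4\ln(1+y)\ge\tfrac52\,y .
\end{equation}

First let $L\le0$. The left-hand side of \eqref{eq:Hp} is at most $\varphi(\rho)\le\eps_L$. By \eqref{eq:dom}, \eqref{eq:w} and \eqref{eq:log}, the left-hand side of \eqref{eq:HQ} is
\[
1-Q(I,\Gamma)\le\sum_{c\in\Gamma}w(|c|)\le D\ln\Psi(\Gamma)\le D\bigl(\Psi(\Gamma)-1\bigr).
\]
This suffices because $K\eps_L\ge1$.

Now let $L>0$, and assume both bounds for all smaller budgets. Rule (Q2) is exact, and moving an estimate into $[0,1]$ does not increase its error. Three cases remain.

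\medskip
\noindent{\bf Case 1: rule (Q3).}
Let $Y$ be the numerator in \eqref{eq:branch} and $\hat Y$ its estimate. Write $\Psi=\Psi(\Gamma)$. The two true values of $Q$ in $Y$ lie in $[0,1]$, so replacing $p$ by $\hat p$ changes $Y$ by at most $\eps_{L-1}$. We then replace these two values by their estimates. By \eqref{eq:HQ} and Claim~\ref{cl:branch} with $y=\hat p$,
\[
|\hat Y-Y|\le\Bigl(1+KD\bigl(\mathrm{e}^{-a/D}\Psi-1\bigr)\Bigr)\eps_{L-1}.
\]
Since $Y/s\le1$ and $1/\hat s\le z$, we have $|\hat Y/\hat s-Y/s|\le z\bigl(|\hat Y-Y|+|\hat s-s|\bigr)$. Recall that $z^2=\mathrm{e}^{a/(2D)}\le3/2$. Therefore
\begin{align*}
|\hat Q_L-Q|&\le z^2\Bigl(2+KD\bigl(\mathrm{e}^{-a/D}\Psi-1\bigr)\Bigr)\eps_L\\
&\le\Bigl(3+KD\bigl(\mathrm{e}^{-a/(2D)}\Psi-1\bigr)\Bigr)\eps_L
\ \le\ \Bigl(3-\frac{Ka}4+KD(\Psi-1)\Bigr)\eps_L .
\end{align*}
The last step uses $\Psi\ge1$ and $\mathrm{e}^{-a/(2D)}\le1-a/(4D)$. As $K=12/a$, this is \eqref{eq:HQ}.

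\medskip
\noindent{\bf Case 2: rule (Q4).}
Every $\Gamma_{<j}$ is spread, and $|c_j|>h$ by \eqref{eq:spread}. By Claim~\ref{cl:chain}(i) and \eqref{eq:log}, the error in the $j$-th term of \eqref{eq:expand} is at most
\[
\tfrac52K\,w(|c_j|)\,\Psi(\Gamma_{<j})\,\eps_L\le KD\bigl(\Psi(\Gamma_{<j+1})-\Psi(\Gamma_{<j})\bigr)\eps_L .
\]
The sum over $j$ telescopes to \eqref{eq:HQ}.

\medskip
\noindent{\bf Case 3: the estimate $\hat p_L$.}
If $x$ is forced, the estimate is exact. Otherwise consider \eqref{eq:short}. A blocked $T_j$ contributes the factor $1$ to both $R$ and its estimate, so we ignore it. For the other $j$, write \eqref{eq:chain} as
\[
q_j=M_ju_j,\qquad u_j=\prod_{i=1}^{t_j}p_{j,i},\qquad 1\le t_j=|T_j|\le2h .
\]
We regard $f=\varphi(R/(1+R))$, with $R=\lambda\prod_j(1-q_j)$, as a function of $M_j\in[0,z^{t_j}]$ and $p_{j,i}\in(0,\rho]$. On this domain $1-q_j\ge a/2$, and
\[
\frac{\mathrm{d}f}{\mathrm{d}\ln R}=\sqrt{\frac{R}{1+R}},\qquad \frac{\mathrm{d}\ln p}{\mathrm{d}\varphi(p)}=\frac{1-p}{\sqrt p}.
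\]
We pass from the estimates to the true values in two steps.

First we change each $\hat M_j$ to $M_j$. Since $|\partial f/\partial M_j|\le u_j/(1-q_j)\le2\rho^{t_j}/a$, Claim~\ref{cl:chain}(ii) shows that $f$ changes by at most $(100dK\theta/a^2)\,\eps_L$.

Next we move the numbers $\varphi(p_{j,i})$ along a line segment from their estimates to their true values. Each variable of $T_j$ occurs in at most $d-1$ clauses of the first part of its instance. So by \eqref{eq:Hp}, each of these numbers moves by at most $z^{2h}\eps_L$. At every point of the segment, Claim~\ref{cl:contract}(i) gives
\[
\sum_{j,i}\abs{\frac{\partial f}{\partial\varphi(p_{j,i})}}
=\sqrt{\frac R{1+R}}\sum_j\frac{q_j}{1-q_j}\sum_i\frac{1-p_{j,i}}{\sqrt{p_{j,i}}}
\le\sqrt{\frac R{1+R}}\sum_j\sqrt{q_j}\cdot\sqrt{M_j}\,\frac{1-u_j}{1-q_j}.
\]
Here $\sqrt{M_j}\le z^h$ and
\[
\frac{1-u_j}{1-q_j}=1+\frac{(M_j-1)u_j}{1-q_j}\le1+\frac{2(z^{2h}-1)}a .
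\]
Note that $z^{2h}=1+O(h/D)$. By Claim~\ref{cl:contract}(ii) and the mean value theorem, the two steps together change $f$ by at most
\[
\bigl(\alpha+O(h/D)+O(\theta)\bigr)\eps_L\qquad\text{if } |A_x|\le d-1 .
\]
If $|A_x|=d$, the same holds with $3\alpha/2$ in place of $\alpha$. Since $\alpha<1$ does not depend on $\theta$ or $k$, we obtain \eqref{eq:Hp} for small $\theta$.
\qed

\section{Hardness and Remaining Questions}\label{sec:hard}
For $d\ge3$ and $\lambda>\lambda_c(d)$, there is no FPRAS for the hard-core partition function at activity $\lambda$ on graphs of maximum degree $d$, unless NP${}={}$RP~\cite{SS,GSV}. With the block construction of~\cite{BGGGS}, this gives the weighted form of Proposition~\ref{prop:hard}.

\begin{proposition}
Let $d,k\ge3$ and $\lambda>0$. If $\lambda>\lambda_c(d)$ or $\Delta\ge4(1+1/\lambda)^{\lceil k/2\rceil}+2$, there is no FPRAS for $Z_\lambda$ on $(d,k,\Delta)$-formulas unless NP${}={}$RP.
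\end{proposition}

\begin{proof}
A graph of maximum degree $d$ is a $(d,k,0)$-formula, which settles the first case. For the second, take a graph with $n$ vertices and maximum degree $\Delta$. Replace each vertex by a block of $m=\lceil k/2\rceil$ variables, and each edge by the clause formed by its two blocks. An assignment is satisfying exactly when its all-zero blocks form an independent set. So $Z_\lambda$ equals $((1+\lambda)^m-\lambda^m)^n$ times the hard-core partition function of the graph at activity $\rho^m/(1-\rho^m)$. Finally,
\[
\frac{\rho^m}{1-\rho^m}>\frac4{\Delta-2}\ge\frac1{\Delta-2}\Bigl(1+\frac1{\Delta-2}\Bigr)^{\Delta-1}=\lambda_c(\Delta).\qedhere
\]
\end{proof}

The exponent in our running time depends on $k$. For graphs, Yin and Zhang~\cite{YZ} recently removed the dependence of the exponent on the degree. Doing so here would have a consequence for DNF counting. Given any monotone formula $C$ with $n$ variables and $m$ clauses, add the same $k$ new variables to every clause, where $k\geq2$ is least with $c\,2^{k/2}\ge m$. The result is a $(5,k,m)$-formula with $(2^k-1)2^n+Z_1(C)$ solutions, and $2^k=O(m^2)$. An estimate with relative error $\eps2^{-k}$ determines $Z_1(C)/2^n$ up to $\pm\eps$. So an exponent independent of $k$ would give a deterministic additive approximation for monotone DNF counting in time $\mathrm{poly}(n,m,1/\eps)$. We know of no such algorithm; see~\cite{GMR}.

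Theorem~\ref{thm:main} falls short of a complete answer in two ways. It does not give the best constant $c$. It also uses a single cutoff $k$, whereas one would like to charge each clause according to its own width. A natural condition is $\sum_{e\ni x}\min\{1,\,C_0\,2^{-|e|/2}\}\le5$ for every variable $x$, where $e$ ranges over the clauses and $C_0$ is a large constant. We have not been able to prove that this suffices. Claim~\ref{cl:branch} relies on all long clauses having the same exponent $4/D$ in the potential.

\appendix
\section{Proof of Theorem~\ref{thm:count}}
\noindent{\bf Accuracy.}
Choose $L=O(D\log(2n/\eps))$ so that $\eps_L\le a\eps/(6n)$. We have $s,\hat s\ge1/2$ and $1-p,\,1-\hat p\ge a$. So Lemma~\ref{lem:decay} gives
\[
\bigl|\ln\hat Z_L-\ln Z(I)\bigr|\le n(2+1/a)\,\eps_L\le\eps/2 ,
\]
and hence $|\hat Z_L-Z(I)|\le\eps Z(I)$.

\medskip
\noindent{\bf Running time.}
We count calls to $\hat Q$ and $\hat p$, treating a call to $\hat s$ as a call to $\hat Q$. Put $\Delta_0=\lfloor\theta D\rfloor$ and $\Lambda=4d$. A call with budget $L$ and a list of $\ell$ clauses has \emph{size} $S=(\Delta_0+1)L+\ell$, where $\ell=0$ for $\hat p$. We show by induction on $L$ that such a call gives rise to at most $\Lambda^S$ calls of positive budget, itself included. This is trivial for $L\le0$, so let $L\ge1$.

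Consider an evaluation of $\hat G_L$ with a list of $\ell'$ clauses and $|T|=t$. Each pinned variable adds at most $\Delta_0$ clauses to the list. So the evaluation makes at most $2t+1$ calls, each of size at most $(\Delta_0+1)L+\ell'-t$. It therefore accounts for at most $3\Lambda^{(\Delta_0+1)L+\ell'-1}$ calls of positive budget. This bounds the descendants of a call of size $S$ as follows.
\begin{itemize}
\item A call to $\hat p_L$ evaluates $\hat G_L$ at most $d$ times, which gives at most $3d\Lambda^{S-1}$ calls.
\item Rule (Q3) makes at most four calls of size at most $S-1$, which gives at most $4\Lambda^{S-1}$ calls.
\item Rule (Q4) evaluates $\hat G_L$ once for each $\ell'=0,\dots,\ell-1$. The geometric sum is at most $\Lambda^{S-1}$.
\end{itemize}
In each case the total is at most $1+3d\Lambda^{S-1}\le\Lambda^S$.

The algorithm thus makes $(2n/\eps)^{O(D^2)}$ calls of positive budget. Each of them performs $\mathrm{poly}(n,D)$ operations, including its calls of nonpositive budget. All arithmetic is on rational numbers. The bit length of the value of a call is at most a constant times the total bit length of the values it uses, plus $\mathrm{poly}(n,D)$. The recursion has depth at most $L$, so all bit lengths are also $(2n/\eps)^{O(D^2)}$.
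\qed

\end{document}
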